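\documentclass[11pt,twoside]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sd}{\mathbb{S}^{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{\bf The optimal range for the Gidas--Spruck alternative at isolated singularities of the fourth order Hardy--H\'enon equation, and supercritical singularities of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of
$$(-\Delta)^m u=|x|^\alpha u^p\quad\text{in }B_1\setminus\{0\}\subset\R^n,$$
where $n>2m$, $\alpha>-2m$, $\frac{n+\alpha}{n-2m}<p<\frac{n-1+2m}{n-1-2m}$ and $p\ne\frac{n+2m+2\alpha}{n-2m}$. For $m=2$ we determine all pairs $(\alpha,p)$ in this range for which every non-removable singularity obeying the scale invariant upper bound is asymptotic to the radial power solution. The main step is a sharp fourth order version of the rigidity theorem of Bidaut-V\'eron and V\'eron: the associated equation on $\mathbb S^{n-1}$ has only the constant positive solution exactly up to the first bifurcation point. We also prove that the upper bound is automatic when $p>\frac{n+4+2\alpha}{n-4}$. Much of the argument works in any order. In particular, for every $m\ge2$ and $\frac{n+2m}{n-2m}<p<\frac{n-1+2m}{n-1-2m}$, an isolated singularity of $(-\Delta)^mu=u^p$ is removable or asymptotic to the radial power solution. This needs no growth condition and no sign condition on $(-\Delta)^ju$, and it fails at the upper endpoint.
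\end{abstract}

\section{Introduction}

This paper concerns the behavior near the origin of positive solutions $u\in C^{2m}(B_1\setminus\{0\})$ of the Hardy--H\'enon equation
\begin{equation}\label{eq}
(-\Delta)^m u=|x|^\alpha u^p\quad\text{in }B_1\setminus\{0\}\subset\R^n .
\end{equation}
We assume throughout that $m\ge2$ is an integer, $n>2m$, $\alpha>-2m$ and $p>\frac{n+\alpha}{n-2m}$. The singularity is called removable if $u$ extends continuously to $0$. We write
$$
k=n-2m,\qquad d=n-1,\qquad \beta=\frac{2m+\alpha}{p-1}\in(0,k),\qquad \gamma=\frac k2-\beta .
$$
Three exponents will occur:
$$
p_S(\alpha)=\frac{n+2m+2\alpha}{n-2m},\qquad p_S=p_S(0),\qquad p^*=\frac{n-1+2m}{n-1-2m}\quad(p^*=\infty\text{ if }k=1).
$$
The number $\gamma$ has the sign of $p-p_S(\alpha)$.

A function $|x|^{-\beta}w(x/|x|)$ solves \eqref{eq} if and only if
\begin{equation}\label{sph}
Pw=w^p\quad\text{on }\Sd ,
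\end{equation}
where $P$ is the polynomial in the Laplace--Beltrami operator whose eigenvalue on spherical harmonics of degree $j$ is
$$
\Lambda_j=\prod_{l=0}^{m-1}(j+\beta+2l)(j+k-\beta+2l).
$$
The critical exponent for \eqref{sph} is $p^*$, and the positive constant solution is $\Lambda_0^{1/(p-1)}$. We say that $u$ satisfies the \emph{Gidas--Spruck alternative} if
\begin{equation}\label{GS}
\text{either the singularity is removable, or}\quad\lim_{x\to0}|x|^\beta u(x)=\Lambda_0^{\frac1{p-1}} .
\end{equation}
A weaker property is the upper bound
\begin{equation}\label{UB}
\limsup_{x\to0}|x|^\beta u(x)<\infty .
\end{equation}

For the second order equation, Gidas and Spruck \cite{GS} proved \eqref{GS} when $|\alpha|<2$, $p<p_S$ and $p\ne p_S(\alpha)$. The conformal case is due to Caffarelli, Gidas and Spruck \cite{CGS}. Bidaut-V\'eron and V\'eron \cite{BVV} proved that, for $p<\frac{n+1}{n-3}$, positive solutions of $-\Delta w+\lambda w=w^p$ on $\mathbb S^{n-1}$ are constant when $(p-1)\lambda\le n-1$. This condition is sharp. Their theorem carries the asymptotic theory beyond the Sobolev exponent for solutions satisfying \eqref{UB}.

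For $m=2$, Yang \cite{Y} proved \eqref{GS} when $\alpha=0$ and $p<p_S$. Huang, Li and Yang \cite{HLY} extended this to
$$
-4<\alpha\le0,\qquad p<\tfrac{n+4+\alpha}{n-4},\qquad p\ne p_S(\alpha),
$$
and proved \eqref{UB} in all orders for $p<p_S$. Their restrictions come from a symmetry theorem in $\R^n\setminus\{0\}$. Above $p_S$, a result of Wu described in \cite{HLY} treats $\alpha=0$ and $p_S<p<p_S+\ep$ under the assumption \eqref{UB}. See also Li \cite{L} for asymptotic symmetry with $\alpha\le0$, and Andrade--Wei \cite{AW} for the subcritical sixth order equation. The conformal case behaves differently and is not considered here; see \cite{FK,HLP,JX,K,WYY}.

Two questions are left by these works.
\begin{itemize}
\item[(1)] For which $(\alpha,p)$, including H\'enon weights $\alpha>0$, does \eqref{UB} imply \eqref{GS}?
\item[(2)] Does \eqref{UB} hold for $p\ge p_S$, where the Liouville theorem behind the usual blow-up argument is false?
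\end{itemize}
Our main result answers the first question for $m=2$ and all $p<p^*$, $p\ne p_S(\alpha)$.

\begin{thm}\label{T1}
Let $m=2$, $p<p^*$ and $p\ne p_S(\alpha)$.
\begin{itemize}
\item[(i)] Suppose that $p\Lambda_0\le\Lambda_1$, and let $u$ be a positive solution of \eqref{eq}. If $p_S\le p<p_S(\alpha)$, assume also \eqref{UB}. Then \eqref{GS} holds.
\item[(ii)] If $p\Lambda_0>\Lambda_1$, then \eqref{eq} has a positive solution which satisfies \eqref{UB} but not \eqref{GS}.
\end{itemize}
\end{thm}

The ratio $\Lambda_1/\Lambda_0$ increases with $|\gamma|$. Hence, for a given $p<p^*$, case (ii) occurs for some $\alpha$ exactly when $p>\frac{(n^2-4)^2}{n^2(n-4)^2}$. In arbitrary order we prove the following.

\begin{thm}\label{T2}
Let $m\ge2$, $p<p^*$, $0<|\gamma|\le2$, and suppose that
\begin{equation}\label{ms}
2(p+1)\beta(k-\beta)<(n-1)(k+1).
\end{equation}
Let $u$ be a positive solution of \eqref{eq}. If $p_S\le p<p_S(\alpha)$, assume also \eqref{UB}. Then \eqref{GS} holds.

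In particular, if $\alpha=0$ and $p_S<p<p^*$, then \eqref{GS} holds for every positive solution, in every order and dimension.
\end{thm}

For $p<p^*$, both \eqref{ms} and $p\Lambda_0\le\Lambda_1$ hold whenever $\alpha\le0$, or $p\le p_S$, or $|\gamma|\ge\frac12$ (see Section \ref{S5}). So for $m=2$ and $p\neq p_S(\alpha)$, the alternative \eqref{GS} holds unconditionally for all $\alpha>-4$ if $p<\frac{n+4}{n-4}$, and for all $-4<\alpha\le0$ if $p<\frac{n+3}{n-5}$. The exponent $p^*$ cannot be included. Indeed, if $\alpha=0$ and $p=p^*<\infty$, then \eqref{sph} is the constant $Q$-curvature equation on $\Sd$, which has nonconstant solutions.

Both theorems rest on the next two results. The first addresses question (2).

\begin{thm}\label{T3}
Let $p_S(\alpha)<p<p^*$, and assume that $m=2$ or $\gamma\le2$. Then every positive solution of \eqref{eq} satisfies \eqref{UB}.
\end{thm}

\begin{thm}\label{T4}
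Let $0<\beta<k$ and $1<p<p^*$.
\begin{itemize}
\item[(i)] If $m=2$ and $p\Lambda_0\le\Lambda_1$, every positive solution of \eqref{sph} is constant.
\item[(ii)] If $m\ge2$ and \eqref{ms} holds, every positive solution of \eqref{sph} is constant.
\item[(iii)] If $m\ge2$ and $p\Lambda_0>\Lambda_1$, then \eqref{sph} has a nonconstant positive solution.
\end{itemize}
\end{thm}

Part (ii) is proved by moving spheres in integral form, as in \cite{CLO,YYL}. That argument stops before the bifurcation point when $|\gamma|<\frac12$. For part (i) we use an Obata type identity. Its conformal case is the identity of V\'etois \cite{V} for the Paneitz operator, which has a precursor in work of Gursky. For other extensions, including perturbed coefficients and non-conformal powers, see Li--Wei \cite{LW}, Ma--Wu--Wu \cite{MWW} and Ma--Wu--Zhou \cite{MWZ}. In our problem both lower order coefficients exceed those of the Paneitz operator, and rigidity is lost strictly below the critical exponent. To our knowledge the threshold had not been determined in this situation.

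The proof of Theorem \ref{T3} begins by showing that the singularity has finite energy. We split the superlevel sets of the source into radial intervals and order them by their midpoints. This is an infinitesimal form of continuous Steiner symmetrization \cite{B}. The same comparison of intervals is used for the subcritical H\'enon--Lane--Emden system in \cite{O}. A weighted identity, related to the fourth order monotonicity formulas of \cite{DDWW,HLY,Y}, then gives scale invariant energy bounds. Finally we prove an $\ep$-regularity lemma, in the spirit of Pacard \cite{P}, using only the Pohozaev identity and the fact that concentration sets have dimension less than one.

We do not decide whether \eqref{UB} can fail when $p_S\le p<p_S(\alpha)$, a range which is empty for $\alpha\le0$. Nor do we prove Theorem \ref{T4}(i) for $m\ge3$.

Section \ref{S2} collects facts on the linear operators. Theorem \ref{T3} is proved in Section \ref{S3}, Theorem \ref{T4} in Section \ref{S4}, and Theorems \ref{T1} and \ref{T2} in Section \ref{S5}.

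\section{Preliminaries}\label{S2}

Positive solutions are smooth away from the origin. We use the following known estimate.

\begin{pro}[{\cite[Theorem 1.1]{HLY}}]\label{sub}
If $1<p<p_S$, every nonnegative solution of \eqref{eq} satisfies \eqref{UB}.
\end{pro}

Put $t=\ln|x|$, $\theta=x/|x|$ and $w(t,\theta)=|x|^\beta u(x)$. Then
\begin{equation}\label{cyl}
Lw=w^p,\qquad L=\prod_{l=0}^{m-1}\big[-\Delta_\theta+(\beta+2l-\partial_t)(n-2-\beta-2l+\partial_t)\big].
\end{equation}
Let $I$ be convolution with the fundamental solution $c_{n,m}|x|^{-k}$ of $(-\Delta)^m$, and set
$$G(t,z)=c_{n,m}(2\cosh t-2z)^{-k/2}.$$
Fix a smooth nonincreasing function $\zeta(t)$ equal to $1$ for $t\le-2$ and to $0$ for $t\ge-1$. The next lemma is standard; compare \cite{HLY,JX}.

\begin{lem}\label{rep}
We have $\sup_{T\le-2}\int_T^{T+1}\!\int_{\Sd}w^p<\infty$. Moreover $u=I(\zeta|x|^\alpha u^p)+h$ with $h\in C^\infty(B_1)$, that is,
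\begin{equation}\label{int}
w(t,\theta)=\int_{\R\times\Sd}e^{-\gamma(t-t')}G(t-t',\theta\cdot\theta')\,\zeta(t')w^p(t',\theta')\,dt'd\theta'+e^{\beta t}h(e^t\theta).
\end{equation}
\end{lem}

\begin{proof}
Test \eqref{cyl} with $\varphi^a$, where $\varphi(t)$ is a translate of a fixed cut-off function and $a\ge\frac{2mp}{p-1}$ is an integer. This gives
$$\int w^p\varphi^a\le C\int w\varphi^{a-2m}\le C\Big(\int w^p\varphi^a\Big)^{1/p},$$
which proves the first claim. Hence the integrals of $|x|^\alpha u^p$ and $r^{-2m}u$ over $B_{2r}\setminus B_r$ are $O(r^{k-\beta})$. Since $\beta<k$, a cut-off at the origin shows that \eqref{eq} holds in $\mathcal D'(B_1)$. Thus $(-\Delta)^mh=(1-\zeta)|x|^\alpha u^p$ is smooth in $B_1$, and so is $h$.
\end{proof}

For $\gamma\ne0$, separate the even and odd powers of $\partial_t$ in \eqref{cyl} and write
$$L=L_0-\gamma\,\partial_tD .$$
Here $L_0$ and $D$ are polynomials in $\partial_t^2$ and $\Delta_\theta$. Their principal parts are $(-\partial_t^2-\Delta_\theta)^m$ and $2m(-\partial_t^2-\Delta_\theta)^{m-1}$.

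\begin{lem}\label{D}
If $\gamma\ne0$, and $m=2$ or $|\gamma|\le2$, then $(\varphi,D\varphi)\ge c\|\varphi\|^2_{H^{m-1}(\R\times\Sd)}$ for some $c>0$.
\end{lem}

\begin{proof}
Let $\gamma>0$ and $c_l=j+\beta+2l$. On $e^{i\xi t}$ times a harmonic of degree $j$, the operator $L$ acts by $\prod_l(c_l-i\xi)(c_l+2\gamma+i\xi)$. For $\xi>0$ this number has argument $-\vartheta$, where
$$
\vartheta=\sum_{l=0}^{m-1}\Big(\arctan\frac{\xi}{c_l}-\arctan\frac{\xi}{c_l+2\gamma}\Big)>0 .
$$
We have $\vartheta<\arctan(\xi/c_0)+\arctan(\xi/c_1)<\pi$. This is clear if $m=2$, and it follows by telescoping if $\gamma\le2$, because then $c_l+2\gamma\le c_{l+2}$. Also $\partial_\xi\vartheta>0$ at $\xi=0$. So the symbol of $D$, which is even in $\xi$, is positive for all $(\xi,j)$. Ellipticity gives the estimate. For $\gamma<0$, exchange $\beta$ and $k-\beta$.
\end{proof}

Applying $I$ to homogeneous functions of degree $-\beta-2m$, we find
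\begin{equation}\label{Kdef}
P^{-1}f(\theta)=\int_{\Sd}K(\theta\cdot\theta')f(\theta')\,d\theta',\qquad K(z)=\int_\R e^{-\gamma t}G(t,z)\,dt .
\end{equation}
The function $K$ is smooth for $z<1$, and $K,K'>0$. Set
$$
a=\beta(k-\beta)=\frac{k^2}4-\gamma^2,\qquad
\kappa_1=\max\Big\{\frac{k-1}2,\frac{2a}{k+1}\Big\}=\frac{k-1}2+\frac{(1-4\gamma^2)_+}{2(k+1)} .
$$

\begin{lem}\label{K}
On $[-1,1)$ we have $(1-z^2)K''-(k+1)zK'=aK$ and
$$(1-z)K'\le\kappa_1K,\qquad(1-z)K''\le(\kappa_1+1)K'.$$
\end{lem}

\begin{proof}
The equation follows from $G_{tt}+(1-z^2)G_{zz}-(k+1)zG_z=\frac{k^2}4G$. The function $y=(1-z)K'/K$ therefore satisfies $y(-1)=\frac{2a}{k+1}$ and
$$
(1-z^2)y'=(1-z)\Big(a-\frac{k+1}2y\Big)+(1+z)y\Big(\frac{k-1}2-y\Big).
$$
The right side is negative where $y>\kappa_1$, so $y\le\kappa_1$. Finally, $K'$ is a positive multiple of the kernel with $k$ replaced by $k+2$ and the same $\gamma$. This replacement increases $\kappa_1$ by at most $1$.
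\end{proof}

\section{Upper bound}\label{S3}

In this section $u$ is a positive solution of \eqref{eq}, except in Lemmas \ref{comp} and \ref{eps}. Integrals in $(t,\theta)$ are over $\R\times\Sd$ unless otherwise indicated.

\begin{lem}\label{fin}
If $\gamma>0$, then $\int_{t<-2}e^{2\gamma t}w^{p+1}<\infty$.
\end{lem}

\begin{proof}
Put $f=\zeta e^{\gamma t}w^p$ and $V=e^{\gamma t}w$. By Lemma \ref{rep}, $f$ is continuous and integrable. Also $V=G*f+H$, where $*$ denotes convolution on the cylinder and $\partial_tH$ is bounded for $t\le-1$.

For almost every $\theta$ and every $\lambda>0$, the set $\{t:f(t,\theta)>\lambda\}$ is a disjoint union of bounded open intervals $J$. Let $f_T(t,\theta)$ be the measure of the set of those $\lambda\in(0,f(t,\theta))$ for which the interval containing $t$ has midpoint greater than $T$. All these intervals lie in $[2T+1,-1]$, so $f_T$ is bounded with compact support. Since $|\partial_tG|*f$ is locally bounded, Fubini's theorem applies below.

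As $\partial_tG$ is odd in $t$, we have $\int f_T\,\partial_t(G*f_T)=0$. If the midpoint of $J$ exceeds that of $J'$ and $z<1$, then
$$\int_J\int_{J'}\partial_tG(t-t',z)\,dt'dt\le0 .$$
Indeed, this is the derivative, at a positive point, of a convolution of three even functions which are nonincreasing on $(0,\infty)$. Integrating over levels and directions gives $\int f_T\,\partial_t\big(G*(f-f_T)\big)\le0$. Therefore
\begin{equation}\label{st}
\int f_T\,\partial_tV\le\int f_T\,\partial_tH\le C
\end{equation}
with $C$ independent of $T$.

Let $\gamma'=\gamma(1-1/p)>0$. At both endpoints of an interval $J$ of level $\lambda$ we have $V=\lambda^{1/p}\zeta^{-1/p}e^{\gamma't}$. Since $\zeta\le1$ is nonincreasing,
$$\int_J\partial_tV\,dt\ge\gamma'\lambda^{1/p}\int_Je^{\gamma't}\,dt .$$
Insert this in \eqref{st} and let $T\to-\infty$. Monotone convergence gives $\int e^{\gamma't}f^{1+1/p}<\infty$. For $t<-2$ the integrand equals $e^{2\gamma t}w^{p+1}$.
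\end{proof}

\begin{pro}\label{energy}
Let $\gamma\ne0$, and let $m=2$ or $|\gamma|\le2$. If $\gamma<0$, assume \eqref{UB}. Then
$$
\sup_{T\le-3}\int_T^{T+1}\!\!\int_{\Sd}w^{p+1}<\infty\qquad\text{and}\qquad w_t\in H^{m-1}\big((-\infty,-2)\times\Sd\big).
$$
\end{pro}

\begin{proof}
Let $W=\zeta w$. Then $LW-W^p$ is bounded and supported in $\{-2\le t\le-1\}$. Write $|W|_j^2=\sum_{i\le j}|\nabla^iW|^2$, with covariant derivatives on the cylinder. We have
\begin{equation}\label{adm}
\int e^{2|\gamma|t}\big(|W|_m^2+W^{p+1}\big)<\infty .
\end{equation}
For $\gamma>0$ this follows from Lemma \ref{fin} and Caccioppoli's inequality on slabs of unit length. For $\gamma<0$, the function $|W|_m$ is bounded by \eqref{UB} and elliptic estimates.

Set $\omega(t)=(1+e^{-2|\gamma|(t-T)})^{-1}$. Then
$$\omega'=2|\gamma|(\omega-\omega^2),\qquad|\omega^{(j)}|\le C_j\omega'\quad(j\ge1),\qquad\int_\R\omega'=1 .$$
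Let $\mathcal R=1+\int\omega'|W|_m|W|_{m-1}$. We test the equation with $\omega W_t$ and with $\omega'W$. By \eqref{adm}, a cut-off at $t=-R$ produces errors that vanish as $R\to\infty$. All constants below are independent of $T$.

The operator $L_0$ is associated with a symmetric bilinear form whose coefficients do not depend on $t$. So the terms in which $\omega$ is not differentiated form $\omega$ times a $t$-derivative. The Leibniz rule and integration by parts give
\begin{align*}
\int\omega W_t\,L_0W&=\int\omega'\Big(m|\nabla^{m-1}W_t|^2-\frac12|\nabla^mW|^2\Big)+O(\mathcal R),\\
\int\omega W_t\,DW_t&=\big(\omega W_t,D(\omega W_t)\big)+2m\int(\omega-\omega^2)|\nabla^{m-1}W_t|^2+O(\mathcal R).
\end{align*}
On the other hand, the equation gives
$$
\int\omega W_t\,LW=-\frac1{p+1}\int\omega'W^{p+1}+O(1),\qquad
\int\omega'|\nabla^mW|^2=\int\omega'W^{p+1}+O(\mathcal R).
$$
If $\gamma<0$, all integrals containing $\omega'$ or $\omega-\omega^2$ are bounded. Hence $(\omega W_t,D(\omega W_t))\le C$.

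If $\gamma>0$, the terms with $|\nabla^{m-1}W_t|^2$ cancel in $L=L_0-\gamma\partial_tD$, and we obtain
$$
\frac{p-1}{4(p+1)}\int\omega'\big(|\nabla^mW|^2+W^{p+1}\big)+\gamma\big(\omega W_t,D(\omega W_t)\big)\le C\mathcal R .
$$
The weight $\omega'$ varies by a bounded factor on each unit slab. Interpolation on these slabs and Young's inequality give, for every $\epsilon>0$,
$$\mathcal R\le\epsilon\int\omega'\big(|\nabla^mW|^2+W^{p+1}\big)+C_\epsilon .$$
By Lemma \ref{D}, both $\int\omega'W^{p+1}$ and $(\omega W_t,D(\omega W_t))$ are therefore bounded.

In either case the first assertion follows. The second follows from Lemma \ref{D} on letting $T\to-\infty$.
\end{proof}

In the next two lemmas we assume $p_S<p<p^*$, which means that
$$\ell:=n-\frac{2m(p+1)}{p-1}\in(0,1).$$
Fix $M\ge1$. We call $u$ \emph{admissible} on a ball of radius $r$ if it is positive and $C^{2m}$ on the closed ball and solves $(-\Delta)^mu=c(x)u^p$ there, with $M^{-1}\le c\le M$ and $r|\nabla c|\le M$. This property is preserved by restriction to smaller balls and by the scaling $u\mapsto r^{\frac{2m}{p-1}}u(y+r\,\cdot)$. Consider the scale invariant implication
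\begin{equation}\label{imp}
\int_{B_r(y)}u^{p+1}\le\epsilon r^\ell\quad\Longrightarrow\quad u(y)\le r^{-\frac{2m}{p-1}} .
\end{equation}

\begin{lem}\label{comp}
Let $u_i$ be admissible on $B_1$ and $0<\epsilon_i\le1$. Suppose that $u_i$ satisfies \eqref{imp} with $\epsilon=\epsilon_i$ on every ball $B_r(y)\subset B_1$ with $r\le\frac12$. Suppose also that $U_i=\epsilon_i^{-1/(p+1)}u_i$ is bounded in $L^{p+1}(B_1)$ and converges in $L^1_{loc}$ to a locally bounded function $U$. Then the sequence $U_i(0)$ is bounded.
\end{lem}

\begin{proof}
It suffices to find a bounded subsequence of any given subsequence. We have $(-\Delta)^mU_i=a_ic_iU_i^p$ with $a_i=\epsilon_i^{(p-1)/(p+1)}\le1$. We may assume that $a_i\to a_\infty$, that $c_i\to c$ uniformly, and that $U_i^{p+1}dx\rightharpoonup\mu$. By interpolation $U_i\to U$ in $L^p_{loc}$. So $U$ solves the limit equation and is $C^1$.

Define the closed set
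$$\Sigma=\{x\in\overline B_{1/2}:\ \mu(\overline B_{2r}(x))\ge r^\ell\ \text{ for all }0<r<1/4\}.$$
If $x\in\overline B_{1/2}\setminus\Sigma$, then \eqref{imp} bounds $u_i$ uniformly near $x$. The linear equation $(-\Delta)^mU_i=(c_iu_i^{p-1})U_i$ then bounds $U_i$ near $x$. So we only need to show that $0\notin\Sigma$.

Vitali's covering lemma gives $\mathcal H^\ell(\Sigma)<\infty$. Since $\ell<1$, there are arbitrarily small $r$ with $\Sigma\cap\partial B_r=\emptyset$. For such $r$, choose $r/2<r_1<r<r_2$ so that $\Sigma$ misses $\{r_1\le|x|\le r_2\}$. Let $\chi\in C_c^\infty(B_r)$ be radial, nonincreasing and equal to $1$ on $B_{r_1}$. Put
$$f_i=\chi c_iU_i^p,\qquad h_i=U_i-a_iIf_i .$$
Then $(-\Delta)^mh_i=a_i(1-\chi)c_iU_i^p$ is uniformly bounded in $B_{r_2}$. Hence $h_i\to U-a_\infty I(\chi cU^p)$ in $C^1(\overline B_r)$. The $C^1$ norm of this limit is bounded independently of $r$ and $\chi$.

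By symmetry and homogeneity of the kernel, $\int f_i\,(x\cdot\nabla If_i+\frac k2If_i)=0$. Thus
$$
\int f_i\Big(x\cdot\nabla U_i+\frac k2U_i\Big)=\int f_i\Big(x\cdot\nabla h_i+\frac k2h_i\Big).
$$
The limit of the right side is at most $Cr^n$. After an integration by parts, and since $x\cdot\nabla\chi\le0$, the left side is at least
$$\Big(\frac k2-\frac{n+M^2r}{p+1}\Big)\int\chi c_iU_i^{p+1}.$$
As $p>p_S$, we have $\frac k2>\frac n{p+1}$. So $\mu(B_{r/2})\le Cr^n$ for arbitrarily small $r$, and $0\notin\Sigma$.
\end{proof}

\begin{lem}\label{eps}
There is $\epsilon=\epsilon(n,m,p,M)\in(0,1]$ such that \eqref{imp} holds whenever $u$ is admissible on $B_r(y)$.
\end{lem}

\begin{proof}
Otherwise there are $\epsilon_i\to0$ and functions $u_i$, each admissible on some ball on which \eqref{imp} fails with $\epsilon=\epsilon_i$. Consider all subballs of that ball on which \eqref{imp} fails. Since $u_i$ is bounded, their radii have a positive infimum. Choose one with radius less than twice the infimum and rescale it to $B_1$. Then $u_i(0)>1$ and $\int_{B_1}u_i^{p+1}\le\epsilon_i$, while \eqref{imp} holds on all subballs of radius at most $\frac12$.

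The functions $U_i=\epsilon_i^{-1/(p+1)}u_i$ are bounded in $L^{p+1}$, and $(-\Delta)^mU_i\to0$ in $L^{(p+1)/p}$. A subsequence therefore converges in $L^1_{loc}$ to a polyharmonic function. Lemma \ref{comp} gives $u_i(0)\to0$ along it, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By Proposition \ref{sub} we may assume $p\ge p_S$. Suppose that $|x_i|^\beta u(x_i)\to\infty$ and $r_i=|x_i|\to0$.

\emph{Case 1: $p>p_S$.} By Proposition \ref{energy}, the solutions $u_i(x)=r_i^\beta u(r_ix)$ are bounded in $L^{p+1}_{loc}(\R^n\setminus\{0\})$. Along a subsequence they converge in $L^p_{loc}$, and $x_i/r_i$ converges. Since $w_t\in L^2$, the limit has the form $|x|^{-\beta}w_\infty(\theta)$, where $w_\infty\in L^{p+1}(\Sd)$ solves \eqref{sph}. The condition $p<p^*$ says that $p+1>\frac{d(p-1)}{2m}$. So $w_\infty$ is bounded, by the usual bootstrap.

Now apply Lemma \ref{comp} on the balls $B_{1/2}(x_i/r_i)$, rescaled to $B_1$, with all $\epsilon_i$ equal to the constant of Lemma \ref{eps}. It shows that $u_i(x_i/r_i)$ is bounded, a contradiction.

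\emph{Case 2: $p=p_S$.} The doubling lemma \cite[Lemma 5.1]{PQS} gives points $(t_i,\theta_i)$ with $t_i\to-\infty$ and $M_i=w(t_i,\theta_i)\to\infty$, such that $w\le CM_i$ within distance $iM_i^{-(p-1)/(2m)}$ of $(t_i,\theta_i)$. Divide $w$ by $M_i$ and dilate normal coordinates by $M_i^{(p-1)/(2m)}$. A subsequence converges in $C^{2m}_{loc}(\R^n)$ to a function $U\ge0$ with $U(0)=1$.

For $p=p_S$ the integrals of $w^{p+1}$ and $|\nabla^{m-1}w_t|^2$ are invariant under this scaling. Proposition \ref{energy} thus gives $U\in L^{p+1}(\R^n)$ and $\nabla^{m-1}\partial_1U=0$, where $x_1$ corresponds to $t$. So $U$ is a polynomial in $x_1$, and integrability forces $U=0$. This is a contradiction.
\end{proof}

\section{Rigidity on the sphere}\label{S4}

In this section $w$ is a function on $\Sd$. We first prove the two parts of Theorem \ref{T4} that hold in all orders.

\begin{proof}[\bf Proof of Theorem \ref{T4}(iii)]
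Since $p<p^*$, the operator $P^{-1}:L^{(p+1)/p}\to L^{p+1}$ is compact. So the quotient $\int fP^{-1}f\big/\|f\|^2_{(p+1)/p}$ has a maximizer, which we may take nonnegative because $K>0$. A multiple of $P^{-1}f$, equivalently of $f^{1/p}$, is a positive solution of \eqref{sph}. It is smooth by subcriticality.

Let $Y_1$ be a harmonic of degree one with mean square $1$. Replacing $f=1$ by $1+\epsilon Y_1$ multiplies the quotient by $1+\epsilon^2(\Lambda_0/\Lambda_1-1/p)+o(\epsilon^2)$. So the maximizer is not constant.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}(ii)]
The hypotheses say that $\kappa:=\frac d{p+1}>\kappa_1$. Fix any axis and write $\theta=(\tanh\sigma,\,\varpi\sech\sigma)$ with $\sigma\in\R$ and $\varpi\in\mathbb S^{d-1}$. By \eqref{Kdef}, the function $W=w\sech^\kappa\sigma$ satisfies
$$
W(\sigma,\varpi)=\int\mathcal K\big(\cosh(\sigma-\sigma')-\varpi\cdot\varpi',\ \sech\sigma\sech\sigma'\big)W^p(\sigma',\varpi')\,d\sigma'd\varpi',
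$$
where $\mathcal K(R,\rho)=\rho^\kappa K(1-\rho R)$ for $0<\rho R\le2$. This kernel is strictly decreasing in $R$. With $z=1-\rho R$ we have
$$\partial_\rho\mathcal K=\rho^{\kappa-1}\big(\kappa K-(1-z)K'\big).$$
By Lemma \ref{K}, this is positive and decreasing in $R$.

Let $\lambda>0$ and $\sigma,\sigma'<\lambda$. Put $b_1=\sech\sigma>b_2=\sech(2\lambda-\sigma)$, and define $b_1'>b_2'$ from $\sigma'$ in the same way. Let $R_1<R_2$ be the values of $R$ at $(\sigma,\sigma')$ and at $(\sigma,2\lambda-\sigma')$. The four reflected kernels are
$$
k_{11}=\mathcal K(R_1,b_1b_1'),\quad k_{22}=\mathcal K(R_1,b_2b_2'),\quad k_{12}=\mathcal K(R_2,b_1b_2'),\quad k_{21}=\mathcal K(R_2,b_2b_1').
$$
The monotonicity properties give $k_{11}>k_{21}$ and $k_{11}-k_{22}>|k_{21}-k_{12}|$. For the latter, note that $b_1b_2'$ and $b_2b_1'$ both lie in $(b_2b_2',b_1b_1')$. So $W_\lambda(\sigma,\varpi)=W(2\lambda-\sigma,\varpi)$ satisfies
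\begin{equation}\label{mp}
W-W_\lambda>\int_{\sigma'<\lambda}(k_{11}-k_{21})(W^p-W_\lambda^p)\qquad\text{for }\sigma<\lambda .
\end{equation}
Regard $\phi_\lambda=\mathbf 1_{\{\sigma<\lambda\}}(W_\lambda-W)_+\cosh^\kappa\sigma$ as a function on $\Sd$. For $\sigma<\lambda$ we have $W_\lambda\cosh^\kappa\sigma\le\max w$. Hence $\phi_\lambda$ is bounded, and \eqref{mp} gives
$$\phi_\lambda\le p(\max w)^{p-1}P^{-1}\phi_\lambda .$$
Since $K$ is integrable on the sphere, there is $c_0>0$ such that $\phi_\lambda\equiv0$ whenever the spherical measure of $\{\phi_\lambda>0\}$ is less than $c_0$.

As $\lambda\to\infty$ we have $W_\lambda\to0$ pointwise, so $\phi_\lambda\equiv0$ for large $\lambda$. The set of $\lambda>0$ with $\phi_\lambda\equiv0$ is closed in $(0,\infty)$. It is also open: at such a value \eqref{mp} gives $W>W_\lambda$ for $\sigma<\lambda$, so the measure above is small for nearby values. Thus $\phi_\lambda\equiv0$ for all $\lambda>0$. Letting $\lambda\to0$ gives $w(\sigma,\varpi)\ge w(-\sigma,\varpi)$ for $\sigma<0$. The axis and its orientation were arbitrary, so $w$ is constant.
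\end{proof}

We turn to part (i). If $|\gamma|\ge\frac12$, then $\kappa_1=\frac{k-1}2$, so $p<p^*$ implies \eqref{ms} and part (ii) applies. From now on, let
$$m=2,\qquad d=k+3\ge4,\qquad\delta:=1-4\gamma^2\in(0,1].$$
Then $P=\Delta^2-A\Delta+\Lambda_0$, where
$$
A=\frac{d^2-2d-4+\delta}2,\qquad\Lambda_0=\frac{\big((d-4)(d-2)+\delta\big)\big(d(d+2)+\delta\big)}{16},\qquad\Lambda_1=\Lambda_0+d(d+A).
$$
Define
\begin{equation}\label{par}
\begin{gathered}
\nu=\frac{\delta(d^2+8+\delta)}{d(d+4)(d^2-4+\delta)},\qquad\ep=\frac{4\nu}{1-3\nu},\\
s=\frac{(d-2)(1+\ep)}2,\qquad\kappa=s-1,\qquad N=d+(d+1)\ep .
\end{gathered}
\end{equation}
Since $d\geq4$,
\begin{equation}\label{nu}
\delta\le d(d+4)\nu\le2,\qquad\nu\le\tfrac1{16},\qquad4\nu\le\ep\le5\nu .
\end{equation}
We have $N-2\kappa=4+3\ep$. Both $\frac{2\kappa}{4+3\ep}$ and $\frac{2\Lambda_0}{d(d+A)}$ equal $\frac{d-4+(d+4)\nu}4$. Therefore
\begin{equation}\label{thr}
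d(d+A)=\frac{N-2\kappa}\kappa\Lambda_0,\qquad\text{that is,}\qquad\frac N\kappa=1+\frac{\Lambda_1}{\Lambda_0}.
\end{equation}
Part (i) will follow from an inequality that does not involve $p$.

\begin{pro}\label{key}
Let $w=v^{-\kappa}$ be smooth, positive and nonconstant, with $Pw\ge0$. Then
$$\int_{\Sd}w\,Pw\,\Big(\Delta v-N\frac{|\nabla v|^2}v\Big)>0 .$$
\end{pro}

We use the notation
$$
\xi=\frac{\nabla v}v,\qquad h=\frac{\Delta v}{d\,v},\qquad E=\frac{\nabla^2v}v-h\,\mathrm{Id},\qquad Y=\frac1v\nabla\Big(\frac{\Delta v}d+v\Big),
$$
$$
g=|\xi|^2,\qquad q=E(\xi,\xi),\qquad\eta=Y\cdot\xi,\qquad\langle f\rangle=\int_{\Sd}f\,v^{1-2\kappa}.
$$
The tensor $E$ is trace free, so $|E\xi|^2\le\frac{d-1}dg|E|^2$. We also set
\begin{gather*}
F=2d+A+(dN-2)h-s\Big(2+\frac{d-2}dN\Big)g,\qquad\tau=\frac{d(d+4)}2\ep,\\
\tau_1=\tau-\frac\delta2\cdot\frac{2d+(d-2)\ep}{d+2},\qquad\tau_2=\tau-\frac\delta2\cdot\frac{4d+2+3d\ep}{d+2}.
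\end{gather*}

\begin{lem}\label{id}
For every smooth positive $w=v^{-\kappa}$,
\begin{equation}\label{ident}
\frac1\kappa\int_{\Sd}w\,Pw\,\Big(\Delta v-N\frac{|\nabla v|^2}v\Big)=\Big\langle\mathcal Q+\frac d{d-1}\big(F|E|^2-\tau_2q\big)+s\tau_1g^2\Big\rangle,
\end{equation}
where
\begin{align*}
\mathcal Q={}&d^2|Y|^2-\frac{d(4ds-d+4)}{d-1}\,Y\cdot E\xi+\frac{2ds(N-2)}{d-1}|E\xi|^2\\
&-\frac{\ep ds(4s+3)}{d-1}\,gq+\ep s^2(s+1)g^3 .
\end{align*}
\end{lem}

\begin{proof}
The definitions and the Ricci identity give
\begin{gather*}
\nabla\xi=E+h\,\mathrm{Id}-\xi\otimes\xi,\qquad\nabla g=2E\xi+2(h-g)\xi,\\
\nabla h=Y-(h+1)\xi,\qquad\operatorname{div}E=(d-1)Y-E\xi .
\end{gather*}
Put $Z=dh-sg$ and $X=dh-Ng$, so that $-\Delta w=\kappa wZ$. After one integration by parts, the left side of \eqref{ident} is $\langle\mathcal J\rangle$, where
$$\mathcal J=(\nabla Z-\kappa Z\xi)\cdot\big(\nabla X+(1-\kappa)X\xi\big)+AZX+\frac{\Lambda_0}\kappa X .$$
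With $b=d\kappa+2N$, the two vectors are
\begin{align*}
\nabla Z-\kappa Z\xi&=dY-2sE\xi-\big[d+(d+2)sh-s(s+1)g\big]\xi,\\
\nabla X+(1-\kappa)X\xi&=dY-2NE\xi-\big[d+bh-sNg\big]\xi .
\end{align*}

We add two divergences to $\mathcal J$. The vector fields $v^{1-2\kappa}\Phi\xi$ and $v^{1-2\kappa}FE\xi$ show that $\langle\mathcal A[\Phi]\rangle=\langle\mathcal B\rangle=0$, where
\begin{align*}
\mathcal A[\Phi]&=\xi\cdot\nabla\Phi+(dh-2\kappa g)\Phi,\\
\mathcal B&=E\xi\cdot\nabla F+F\big((d-1)\eta+|E|^2-(2s-1)q\big).
\end{align*}
Explicitly,
\begin{align*}
\mathcal A[1]&=dh-2\kappa g,\\
\mathcal A[g]&=2q+(d+2)hg-2sg^2,\\
\mathcal A[h]&=\eta-g+dh^2-(2s-1)hg,\\
\mathcal A[g^2]&=4gq+(d+4)hg^2-2(s+1)g^3,\\
\mathcal A[hg]&=g\eta-g^2+2hq+(d+2)h^2g-(2s+1)hg^2 .
\end{align*}
Let $H=A(N-\kappa)-(dN-2)$ and take
$$\Phi=-sb\,hg+\frac{ds^2(1+\ep)}2g^2-Ad\,h+\frac{dH}{d+2}g-\frac{\Lambda_0}\kappa .$$
We collect terms in $\mathcal J+\mathcal A[\Phi]+\frac d{d-1}\mathcal B$, using
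$$(d+2)s+b=dN-2,\qquad N-\kappa=\tfrac12(d+4)(1+\ep).$$
The terms $\eta$, $h\eta$, $g\eta$ cancel by the choice of $F$. The terms $h^2g$, $hg^2$, $h^2$, $hg$, $h$ cancel by the choice of $\Phi$. Apart from $d^2|Y|^2+\frac d{d-1}F|E|^2$, the remaining coefficients are
$$
\renewcommand{\arraystretch}{1.55}
\begin{array}{c|l}
hq&\frac{2ds}{d-1}\big[(d-2)N-2(d+1)\kappa-(d+4)\big]=0\\
Y\cdot E\xi&-2d(s+N)+\frac{d(dN-2)}{d-1}=-\frac{d(4ds-d+4)}{d-1}\\
|E\xi|^2&4sN-\frac{2s(2d+(d-2)N)}{d-1}=\frac{2ds(N-2)}{d-1}\\
gq&-\frac{ds(2s+1)(N-2)}{d-1}+2ds^2(1+\ep)=-\frac{\ep ds(4s+3)}{d-1}\\
g^3&s^2(s+1)\big(N-d(1+\ep)\big)=\ep s^2(s+1)\\
q&d\big[2(N+s)-\frac{dN-2+(2s-1)(2d+A)}{d-1}+\frac{2H}{d+2}\big]=-\frac d{d-1}\tau_2\\
g^2&s\big[AN-2d-(d-2)N-\frac{2dH}{d+2}\big]=s\tau_1\\
g&d(d+A)-\frac{N-2\kappa}\kappa\Lambda_0=0 .
\end{array}
$$
The last equality is \eqref{thr}. The others follow by substituting $s$, $\kappa$, $N$ and $A$, and hold identically in $d$, $\ep$ and $\delta$.
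\end{proof}

The next estimate takes the place of the positivity of scalar curvature \cite{GM} used in \cite{V}.

\begin{lem}\label{F}
If $Pw\ge0$, then
$$F\ge d-3+\frac1d\Big[d(d-1)+\ep\big(2s(d+1)+d^2+2\big)\Big]g .$$
\end{lem}

\begin{proof}
Here $\kappa_1=\frac{2a}{d-2}=\frac{d-4}2+\frac\delta{2(d-2)}$. Consider $K=K(\theta\cdot\theta')$ as a function of $\theta$. It is the Green function of a fourth order elliptic operator, so it belongs to $W^{2,1}(\Sd)$. By Lemma \ref{K},
$$-\Delta K=2zK'-aK,\qquad|\nabla K|^2=(1-z^2)K'^2\le\kappa_1(1+z)KK'.$$
Hence
$$-\Delta K-\frac{|\nabla K|^2}{\kappa_1K}\ge-(1-z)K'-aK\ge-\frac{d\kappa_1}2K .$$
Integrating against $Pw\ge0$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{pw}
-\Delta w\ge\frac{|\nabla w|^2}{\kappa_1w}-\frac{d\kappa_1}2w .
\end{equation}

We claim that $\ep\ge\ep_1:=\delta/(d-2)^2$, which is equivalent to $\kappa\ge\kappa_1$. By \eqref{par},
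$$\frac\delta\ep=\frac{d(d+4)(d^2-4+\delta)}{4(d^2+8+\delta)}-\frac{3\delta}4 .$$
The derivative in $\delta$ of the right side is $\frac{3d(d+4)}{(d^2+8+\delta)^2}-\frac34<0$. Its value at $\delta=0$ is at most $(d-2)^2$, because
$$4(d-2)(d^2+8)-d(d+2)(d+4)=(d-4)(3d^2-2d+16)\ge0 .$$
This proves the claim.

Now \eqref{pw} gives $dh\ge(s+1)g-\frac{d\kappa_1}{2\kappa}$. Consequently
$$F\ge2d+A-\frac{(dN-2)\kappa_1}{2\kappa}+\frac1d\big[2s(N-d-1)+dN-2\big]g .$$
The bracket equals the one in the statement. As a function of $\ep$, the ratio
$$\frac{dN-2}{2\kappa}=\frac{d^2-2+d(d+1)\ep}{d-4+(d-2)\ep}$$
is decreasing. Replacing $\ep$ by $\ep_1$, we find that the constant term is at least
$$d-1+\frac\delta2-\frac{d(d+1)\delta}{2(d-2)^2}\ge d-1-2\delta\ge d-3 .$$
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Complete the square in $Y$ and use $N-2=2s+3\ep$. The first three terms of $\mathcal Q$ are then at least
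$$-\frac1{(d-1)^2}\Big[2ds\big(2-(2d-1)\ep\big)+\frac{(d-4)^2}4\Big]|E\xi|^2 .$$
Since $|gq|\le g^{3/2}|E\xi|$ and $4s+3\le4(s+1)$, the last two terms are at least $-\frac{\ep d^2(4s+3)}{(d-1)^2}|E\xi|^2$. Adding these bounds,
$$\mathcal Q\ge-\frac1{(d-1)^2}\Big[\frac{(3d-4)^2}4+\ep d(2s+5d-4)\Big]|E\xi|^2 .$$
On the other hand, Lemma \ref{F} and $g|E|^2\ge\frac d{d-1}|E\xi|^2$ give
$$\frac d{d-1}(F-1)|E|^2\ge\frac1{(d-1)^2}\Big[d^2(d-1)+\ep d\big(2s(d+1)+d^2+2\big)\Big]|E\xi|^2 .$$
For $d\ge4$ the sum of the right sides of the last two inequalities is nonnegative. Put $S=(\frac d{d-1})^{1/2}|E|$, so that $\frac d{d-1}|q|\le Sg$. The integrand on the right of \eqref{ident} is therefore at least
$$S^2-|\tau_2|Sg+s\tau_1g^2\ge\Big(s\tau_1-\frac{\tau_2^2}4\Big)g^2 .$$

It remains to check the sign of this coefficient. By \eqref{nu}, $\tau\ge2\delta$ and $d\ep\le\frac{10}{d+4}<2$. Hence $0\le\tau_2<\tau_1\le\tau$. Also $\frac\ep{1+\ep}=\frac{4\nu}{1+\nu}\le4\nu$, so $\tau\le4(1+\ep)\le4s$. Thus
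$$s\tau_1-\tau_2^2/4\ge s(\tau_1-\tau_2)>0 .$$
Since $g\not\equiv0$, the proposition follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}(i)]
We have already reduced to $|\gamma|<\frac12$. Let $w=v^{-\kappa}$ solve \eqref{sph}. Integration by parts gives
$$\int_{\Sd}w\,Pw\,\Big(\Delta v-N\frac{|\nabla v|^2}v\Big)=\big(\kappa(p+1)-N\big)\int_{\Sd}w^{p+1}\frac{|\nabla v|^2}v .$$
By \eqref{thr}, the right side is nonpositive when $p\Lambda_0\le\Lambda_1$. By Proposition \ref{key}, $w$ is constant.
\end{proof}

\section{Classification and asymptotic behavior}\label{S5}

We need a removability criterion. For $m=2$, $|\alpha|<4$ and $p<p_S$ it is contained in \cite{HLY}.

\begin{lem}\label{rem}
If $u$ is a positive solution of \eqref{eq} and $|x|^\beta u(x)\to0$ as $x\to0$, then the singularity is removable.
\end{lem}

\begin{proof}
Fix $0<b<\beta$. The kernel in \eqref{int} is integrable, and it remains so after multiplication by $e^{-b(t-t')}$. So it maps $\rho_\epsilon=e^{bt}+\epsilon$ to a function bounded by $C_b\rho_\epsilon$, with $C_b$ independent of $\epsilon>0$.

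Choose $T<-2$ so that $C_bw^{p-1}\le\frac12$ for $t\le T$. Let $M_\epsilon=\sup_{t\le T}w/\rho_\epsilon<\infty$. For $t\le T$, the contributions of $h$ and of $\{t'>T\}$ to \eqref{int} are $O(e^{\beta t})$. Hence $M_\epsilon\le\frac12M_\epsilon+C$. Letting $\epsilon\to0$ gives $u=O(|x|^{b-\beta})$.

Take $b$ close to $\beta$. Since $\alpha>-2m$, we get $|x|^\alpha u^p\in L^r$ near $0$ for some $r>\frac n{2m}$. By Lemma \ref{rep}, $u$ extends continuously to $0$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1} and \ref{T2}]
For Theorem \ref{T1}(ii), take $u=|x|^{-\beta}w(\theta)$ with $w$ given by Theorem \ref{T4}(iii).

In the other cases \eqref{UB} holds: by Proposition \ref{sub} if $p<p_S$, by Theorem \ref{T3} if $p>p_S(\alpha)$, and by assumption otherwise. By elliptic estimates, the translates $w(\cdot+T,\cdot)$ are precompact in $C^{2m}_{loc}$ as $T\to-\infty$. By Proposition \ref{energy}, each limit is independent of $t$, so it is a nonnegative solution of \eqref{sph}. Since $K>0$, it is either zero or positive. In the second case it equals $\Lambda_0^{1/(p-1)}$, by Theorem \ref{T4}(i) or (ii).

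The set of limits is connected. Hence $w(t,\cdot)$ converges uniformly to $0$ or to $\Lambda_0^{1/(p-1)}$. Together with Lemma \ref{rem}, this proves \eqref{GS}.

Finally, we check the ranges stated in the introduction. Let $p<p^*$. We saw in Section \ref{S4} that \eqref{ms} holds if $|\gamma|\ge\frac12$. If $p\le p_S$, the left side of \eqref{ms} is at most $nk<(n-1)(k+1)$. If $\alpha\le0$ and $|\gamma|<\frac12$, then $(p+1)\beta=n-2\gamma+\alpha$, so the left side is at most
$$(n-2\gamma)(k+2\gamma)<(n-1)(k+1).$$
In all these cases $p\Lambda_0\le\Lambda_1$, by parts (ii) and (iii) of Theorem \ref{T4}. For $\alpha=0$, the range $p_S<p<p^*$ is exactly $0<\gamma<\frac12$. This gives the last assertion of Theorem \ref{T2}.
\end{proof}

\end{document}
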